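\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A reverse entropy power inequality\\ with leading constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two independent log-concave random vectors can be positioned so that the
deficit in the entropy power inequality is at most a universal multiple of the
\emph{geometric mean} of their entropy powers. The reverse inequality of Bobkov and
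Madiman bounds it by a multiple of their sum. The new order is optimal in every
dimension. The main step is a bound of optimal order for the Fisher information of an
isotropic log-concave measure along the heat flow.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This Note sharpens the reverse entropy power inequality of Bobkov and Madiman
\cite{BM11}. If a random vector $X$ in $\R^n$ has density $f$, we denote by
$h(X)=h(f)=-\int f\log f$ its entropy and by $\calN(X)=e^{2h(X)/n}$ its entropy power.
We call $X$ log-concave if $f$ is log-concave, and isotropic if $\E X=0$ and $\Cov(X)=I$.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be independent log-concave random vectors in $\R^n$. There are
volume-preserving affine maps $u_1,u_2$ such that $\widetilde X=u_1(X)$ and
$\widetilde Y=u_2(Y)$ have scalar covariance matrices and
\begin{equation}\label{eq:main}
\calN\big(\widetilde X+\widetilde Y\big)^{1/2}\,\le\,\calN(X)^{1/2}+C\,\calN(Y)^{1/2},
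\end{equation}
where $C$ is a universal constant.
\end{theorem}

Label the vectors so that $\calN(Y)\le\calN(X)$. Squaring \eqref{eq:main}, and using the
Shannon--Stam inequality \cite{Sta59} for the lower bound, we get
\begin{equation}\label{eq:deficit}
0\,\le\,\calN\big(\widetilde X+\widetilde Y\big)-\calN(X)-\calN(Y)
\,\le\,(C^2+2C)\sqrt{\calN(X)\,\calN(Y)} .
\end{equation}
So the ratio of the two sides of the Shannon--Stam inequality tends to one as
$\calN(Y)/\calN(X)\to0$, uniformly in the dimension and in the distributions. In no
dimension can the order of the remainder be improved by another choice of the maps
(Remark~1).

The theorem of \cite{BM11} is the inequality
\begin{equation}\label{eq:BM}
\calN\big(\widetilde X+\widetilde Y\big)\,\le\,C_0\,\big(\calN(X)+\calN(Y)\big),
\end{equation}
which was later extended to convex measures \cite{BM12} and to R\'enyi entropies (see
\cite{MMX17}). The best available value of $C_0$ comes from the slicing problem. Let $L$
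be the least number such that
\begin{equation}\label{eq:L}
h(Z)\,\ge\,k\log(e/L)
\end{equation}
for all $k\geq 1$ and all isotropic log-concave $Z$ in $\R^k$. The exponential law shows
that $L\ge1$. Finiteness of $L$ is the entropic form \cite{BM11b} of the slicing theorem
of Klartag and Lehec \cite{KL25}. Kipp and E.~Milman \cite{KM26} give a short proof that
$L<1.32$, and a recent preprint of OpenAI \cite{OAI26} obtains $L=1$, the case $k=1$ being
due to Melbourne, Nayar and Roberto \cite{MNR25}. For scalar covariance matrices,
comparison of the sum with a Gaussian vector, as in Marsiglietti and Kostina \cite{MK18},
now gives \eqref{eq:BM} with $C_0=2\pi L^2/e$. That argument loses the factor $2\pi/e$
however small $Y$ is.

We prove Theorem~\ref{thm:main} with $C=11L^2$. Thus the theorem needs only \cite{KL25},
while \cite{KM26} gives $C=20$ and \cite{OAI26} gives $C=11$. Our positions satisfy
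\eqref{eq:BM} with $C_0=2\pi L^2/e$ as well. We do not lower that constant for summands of
comparable size; with $L=1$, \eqref{eq:main} is the stronger bound whenever
$\calN(Y)\le\calN(X)/450$. The closest earlier inequality with leading constant one that
we know is one-dimensional. Ball, Nayar and Tkocz \cite{BNT16} showed that
$\calN(X+Y)^{\kappa}\le\calN(X)^{\kappa}+\calN(Y)^{\kappa}$ with $\kappa=1/10$ for
symmetric log-concave pairs $(X,Y)$ in the plane, and conjectured $\kappa=1/2$.
Courtade's reverse inequality \cite{Cou16} holds in all dimensions, but it involves the
Fisher informations of the summands, which are infinite for uniform and exponential laws.

The proof, given in Section~\ref{sec:proof}, rests on two estimates from
Section~\ref{sec:results}. The first says that Gaussian smoothing at scale $\sigma$ brings
the Fisher information of an isotropic log-concave vector down to $O(n/\sigma)$. We derive
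it from \eqref{eq:L} by entropic optimal transport. The second bounds the entropy gained
by adding $Y$ to the smoothed vector. It combines the use of logarithmic Sobolev
inequalities by Aras, Lee, Pananjady and Courtade \cite{ALPC19} with an estimate for
Brenier maps from \cite{KM26}. The closing remarks treat several summands, dependent
summands, and V.~Milman's reverse Brunn--Minkowski inequality \cite{Mil86}.

\section{Intermediate results}
\label{sec:results}

Throughout, $G$ is a standard Gaussian vector in $\R^n$, independent of all other random
vectors, and $D(\cdot\|\cdot)$ is the relative entropy. Matrices and tensors carry the
Hilbert--Schmidt norm $|\cdot|$, and symmetric matrices are ordered as quadratic forms.
If $S$ has density $e^{-U}$, its Fisher information matrix is
$\bJ(S)=\E\nabla U(S)\otimes\nabla U(S)$, and $J(S)=\tr\bJ(S)$. We put
\[
K=\sqrt{2\pi e}\,L,\qquad \lambda=\frac{4}{K^2}.
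\]

\subsection{Relative entropy and small variances}

Shrinking a log-concave measure in many directions costs a proportional amount of relative
entropy. A related count of small eigenvalues, based on small-ball estimates, is used by
Brazitikos \cite{Bra26}.

\begin{lemma}\label{lem:count}
Let $\mu$ be an isotropic log-concave probability measure on $\R^n$, and let $\nu$ be a
probability measure with covariance matrix $\Gamma$. If $0\le Q\le tI$, where $t>0$, then
\[
\tr(\Gamma Q)\,\ge\,\lambda\,\big(\tr Q-4t\,D(\nu\|\mu)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $D(\nu\|\mu)<\infty$. Let $a_1,\dots,a_k$ be the eigenvalues of
$\Gamma$ smaller than $\lambda$. Since
$\tr((\lambda I-\Gamma)Q)\le t\sum_{i}(\lambda-a_i)$, it suffices to show, for $k\geq 1$,
that $\sum_{i}(\lambda-a_i)\le4\lambda D(\nu\|\mu)$.

Let $f$ and $g$ be the densities of the marginals of $\mu$ and $\nu$ on the span of the
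corresponding eigenvectors. Then $f$ is isotropic and log-concave. The function
$p\mapsto\log\big(p^k\int f^p\big)$ is concave on $(0,\infty)$, by Pr\'ekopa's theorem
applied to $f(x/p)^p$ (see \cite{FMW16}). At $p=1$ it vanishes and has derivative
$k-h(f)$. Evaluating at $p=2$ and using \eqref{eq:L}, we obtain
$\log\int f^2\le k\log(L/2)$. By Jensen's inequality,
\[
-h(g)-2D(g\|f)=\int g\log\frac{f^2}{g}\,\le\,k\log\frac L2 .
\]
Also $h(g)\le\frac12\sum_i\log(2\pi e\,a_i)$, and $D(g\|f)\le D(\nu\|\mu)$. Hence
\[
4D(\nu\|\mu)\,\ge\,\sum_{i=1}^k\log\frac{\lambda}{a_i}
\,\ge\,\sum_{i=1}^k\Big(1-\frac{a_i}{\lambda}\Big). \qedhere
\]
\end{proof}

\subsection{Fisher information along the heat flow}

If $S$ has density $e^{-U}$ with $\nabla^2U\le tI$, then $J(S)=\E\Delta U(S)\le nt$. Under
convexity and a normalization, $t$ may be replaced by its square root.

\begin{proposition}\label{prop:fisher}
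Let $S$ have density $e^{-U}$ on $\R^n$, where $U$ is convex and $\nabla U$ is
$t$-Lipschitz. Suppose that $\E U(X)\le\E U(S)$ for some bounded isotropic log-concave
random vector $X$. Then
\[
J(S)\,\le\,Kn\sqrt t .
\]
\end{proposition}

\begin{proof}
Write $J=J(S)>0$ and $\xi=\nabla U(S)$, and let $\rho$ and $\mu$ be the laws of $\xi$ and
$X$. We estimate, from above and from below, how strongly $\rho$ and $\mu$ can be
correlated.

The density $e^{-U}$ decays exponentially, so for every Lipschitz vector field $v$,
\begin{equation}\label{eq:parts}
\E\ip{\xi}{v(S)}=\E\dv v(S).
\end{equation}
In particular $\E\ip{\xi}{S}=n$ and $J=\E\tr\nabla^2U(S)$. Here the Hessian exists almost
everywhere and satisfies $0\le\nabla^2U\le tI$. Let $U^*$ be the Legendre transform of
$U$. Then $U^*(\xi)=\ip{\xi}{S}-U(S)$, and $\ip yx\le U^*(y)+U(x)$ for all $x,y$.
Consequently, for every coupling $\pi$ of $\rho$ and $\mu$,
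\begin{equation}\label{eq:corr}
\int\ip yx\,d\pi(y,x)\,\le\,n-\E U(S)+\E U(X)\,\le\,n .
\end{equation}

For $r\ge0$ define
\[
F(r)=\sup_\pi\Big\{r\int\ip yx\,d\pi-D(\pi\|\rho\otimes\mu)\Big\},
\]
the supremum running over these couplings. The function $F$ is convex. The product coupling
and \eqref{eq:corr} show that $0\le F(r)\le rn$.

We use the existence theorem for entropic optimal transport
(\cite{RT93}; \cite[Theorem~4.2]{Nut22}): if $c\ge0$ is integrable with respect to
$\rho\otimes\mu$, then $\int c\,d\pi+D(\pi\|\rho\otimes\mu)$ has a unique minimizer among
couplings, and the density of the minimizer with respect to $\rho\otimes\mu$ is
$e^{-c(y,x)}$ times a positive function of $y$ times a positive function of $x$. Fix $r>0$
and take $c=r|x-y|^2/2$. We find that $F(r)$ is attained at a coupling $\pi_r$ with density
\[
\exp\big(r\ip yx-\alpha(y)-\beta(x)\big),
\]
where $\alpha$ and $\beta$ are real-valued and measurable. This density has $\mu$-integral
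one for $\rho$-almost every $y$, and $\mu$ has bounded support, so $e^{-\beta}\mu$ is a
finite measure. The conditional laws
\[
\nu_y(dx)\,\propto\, e^{r\ip yx-\beta(x)}\,\mu(dx)
\]
are therefore defined for every $y\in\R^n$. Let $m(y)$ and $\Gamma(y)$ be the mean and the
covariance matrix of $\nu_y$. Both are bounded. Differentiation under the integral sign
shows that $m$ is smooth with Jacobian matrix $r\Gamma$ (an identity also exploited in
\cite{CP23}).

Put $M(r)=\int\ip yx\,d\pi_r=\E\ip{\xi}{m(\xi)}$, and note that
\[
\E D(\nu_\xi\|\mu)=D(\pi_r\|\rho\otimes\mu)=rM(r)-F(r).
\]
Apply \eqref{eq:parts} to $v=m\circ\nabla U$, and then Lemma~\ref{lem:count} with
$\nu=\nu_\xi$ and $Q=\nabla^2U(S)$. This gives
\[
M(r)=r\,\E\tr\big(\Gamma(\xi)\nabla^2U(S)\big)
\,\ge\,r\lambda\,\Big(J-4t\big(rM(r)-F(r)\big)\Big).
\]
By the definition of $F$, the number $M(r)$ is a subgradient of $F$ at $r$. Thus $F'=M$
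almost everywhere, and the last inequality becomes
\[
\frac{4tF'(r)}{J+4tF(r)}\,\ge\,\frac{4\lambda t\,r}{1+4\lambda t\,r^2}.
\]
Since $F$ is convex and $F(0+)=0$, we may integrate from $0$ to obtain
\[
J\sqrt{1+4\lambda t\,r^2}\,\le\,J+4tF(r)\,\le\,J+4trn .
\]
Dividing by $r$ and letting $r\to\infty$ yields $J\le2n\sqrt{t/\lambda}=Kn\sqrt t$.
\end{proof}

\begin{theorem}\label{thm:heat}
If $X$ is an isotropic log-concave random vector in $\R^n$, then for all $\sigma>0$,
\[
J(X+\sigma G)\le\frac{Kn}{\sigma},\qquad h(X+\sigma G)\le h(X)+Kn\sigma .
\]
\end{theorem}

\begin{proof}
The vector $S=X+\sigma G$ has a smooth log-concave density $e^{-U}$, and
\begin{equation}\label{eq:hess}
0\,\le\,\nabla^2U(s)=\sigma^{-2}I-\sigma^{-4}\Cov(X\,|\,S=s)\,\le\,\sigma^{-2}I .
\end{equation}
Jensen's inequality gives $\E U(X)\le\E U(S)$. For bounded $X$, the first assertion is
thus Proposition~\ref{prop:fisher}. In general, condition $X$ on $\{|X|\le R\}$ and
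normalize to get isotropic log-concave vectors $X_R$ converging in law to $X$. The
densities of $X_R+\sigma G$ converge pointwise together with their gradients, and Fatou's
lemma applies.

By de Bruijn's identity,
$\frac{d}{d\sigma}h(X+\sigma G)=\sigma J(X+\sigma G)\le Kn$. Since $X$ has a finite second
moment, $h(X+\sigma G)\to h(X)$ as $\sigma\to0$. The second assertion follows.
\end{proof}

Conversely, the second assertion with any universal $K$ implies the slicing theorem,
because it gives $h(X)\ge h(G)-Kn$. Theorem~\ref{thm:heat} is therefore an equivalent
form of that theorem, adapted to small scales.

\subsection{Adding a log-concave summand}

For Gaussian $Y$, de Bruijn's identity gives
$h(Z+Y)\le h(Z)+\frac12\tr(\bJ(Z)\Cov(Y))$. The same holds for log-concave $Y$, once the
covariance matrix is enlarged.

\begin{proposition}\label{prop:add}
For every log-concave random vector $Y$ in $\R^n$ there is a symmetric matrix $\Sigma$,
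depending only on the law of $Y$, such that
\begin{equation}\label{eq:Sigma}
\Cov(Y)\le\Sigma,\qquad \tr\Sigma\le\tfrac32\tr\Cov(Y),
\end{equation}
and such that the following holds. If $Z=X+\sigma G$, where $\sigma>0$ and $X$ is square
integrable and independent of $Y$, then for every $n\times n$ matrix $B$,
\begin{equation}\label{eq:add}
h(Z+BY)\,\le\,h(Z)+\tfrac12\tr\big(\bJ(Z)\,B\Sigma B^T\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $Y$ has density $e^{-W}$, where $W$ is smooth and $\nabla^2W$ lies
between two positive multiples of $I$. Let $\gamma$ denote the standard Gaussian measure,
as well as its density, and let $T$ be the Brenier map from $\gamma$ to the law of $Y$. By
Caffarelli's regularity and contraction theorems (see \cite[Section~2]{KM26}), $T$ is
smooth, its Jacobian matrix $H$ is symmetric and positive definite, and both $H$ and
$H^{-1}$ are bounded. Set $\Sigma=\int H^2\,d\gamma$.

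Kipp and Milman \cite[Section~3]{KM26} show that
\begin{equation}\label{eq:KM}
3\int|\nabla H|^2\,d\gamma\,\le\,\int|H|^2\,d\gamma .
\end{equation}
We recall their argument. Two differentiations of the equation
$\log\det H=W\circ T+\log\gamma$ give, entry by entry,
\[
\gamma^{-1}\dv\big(\gamma H^{-1}\nabla H_{ij}\big)
=\tr\big(H^{-1}\partial_iH\,H^{-1}\partial_jH\big)
+\big(H\,(\nabla^2W\circ T)\,H\big)_{ij}-\delta_{ij}.
\]
Let $0\le\eta\le1$ be smooth and compactly supported, with $\eta=1$ on $\{|x|\le R\}$ and
$|\nabla\eta|\le1/R$. Multiply by $\eta^2(H^2)_{ij}$, sum, drop the nonnegative term
containing $W$, and integrate by parts. If at each point we use an eigenbasis of $H$, with
eigenvalues $\tau_i$, the result is
\[
\int\eta^2\sum_{i,j,k}\Big(\frac{\tau_k^2}{\tau_i\tau_j}+\frac{\tau_i}{\tau_k}
+\frac{\tau_j}{\tau_k}\Big)(\partial_kH_{ij})^2\,d\gamma
\,\le\,\int|H|^2\,d\gamma+\frac{C_W}{R}\int\eta\,|\nabla H|\,d\gamma,
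\]
with $C_W$ independent of $R$. The three fractions have product $1$, so their sum is at
least $3$. Using $C_W\eta|\nabla H|\le\eta^2|\nabla H|^2+C_W^2$ and letting $R\to\infty$
proves \eqref{eq:KM}.

The Gaussian Poincar\'e inequality, applied to linear functionals of $T$, gives
$\Cov(Y)\le\Sigma$. Applied to the entries of $H$, it gives with \eqref{eq:KM}
\[
\tr\Sigma\,\le\,\Big|\int H\,d\gamma\Big|^2+\tfrac13\tr\Sigma .
\]
Moreover $\int H\,d\gamma=\int(T(x)-\E Y)\otimes x\,d\gamma(x)$, whose squared norm is at
most $\tr\Cov(Y)$ by Bessel's inequality. This proves \eqref{eq:Sigma}.

Next let $p$ be the density of $Z$, which is smooth, positive and bounded. For $s\in\R^n$
put $\phi_s(x)=p(s-BT(x))$. Then $q(s)=\int\phi_s\,d\gamma$ is the density of $Z+BY$, and
the Gaussian logarithmic Sobolev inequality reads
\[
\int\phi_s\log\phi_s\,d\gamma-q(s)\log q(s)
\,\le\,\frac12\int\frac{|H(x)B^T\nabla p(s-BT(x))|^2}{p(s-BT(x))}\,d\gamma(x).
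\]
Integrate in $s$ and use Fubini's theorem. The left side becomes $h(Z+BY)-h(Z)$, and the
right side becomes $\frac12\int\tr(HB^T\bJ(Z)BH)\,d\gamma$. This is \eqref{eq:add}.

For a general $Y$, let $Y_\delta$ have density proportional to $e^{-\delta|y|^2/2}$ times
the density of $Y+\sqrt\delta\,G$. These vectors are of the kind just treated, and as
$\delta\to0$ they converge to $Y$ in law, with convergence of second moments. By
\eqref{eq:Sigma}, their matrices $\Sigma_\delta$ converge along a subsequence to a matrix
$\Sigma$ satisfying \eqref{eq:Sigma}. Finally, $h(Z+BY)-h(Z)$ is the mutual information
between $Y$ and $Z+BY$. It is lower semicontinuous under weak convergence of the joint
law, so \eqref{eq:add} passes to the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Volume-preserving affine maps make both vectors centered, with scalar covariance matrices.
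Since \eqref{eq:main} is unchanged when $X$ and $Y$ are multiplied by the same number, we
may assume that $X$ is isotropic and $\Cov(Y)=b^2I$ with $b>0$. It remains to rotate $Y$.

Let $Z=X+\sigma G$ with $\sigma=\sqrt3\,b/2$, and let $\Sigma$ be the matrix given for $Y$
by Proposition~\ref{prop:add}. The average of $\tr(\bJ(Z)\,O\Sigma O^T)$ over the
orthogonal group equals $J(Z)\tr\Sigma/n\le\frac32b^2J(Z)$. Choose $O$ for which this
trace does not exceed its average. Adding an independent vector cannot decrease entropy,
so Proposition~\ref{prop:add} and Theorem~\ref{thm:heat} give
\begin{equation}\label{eq:linear}
h(X+OY)\,\le\,h(Z+OY)\,\le\,h(X)+Kn\Big(\sigma+\frac{3b^2}{4\sigma}\Big)
=h(X)+\sqrt3\,Knb .
\end{equation}

Denote by $x$, $y$, $s$ the square roots of the entropy powers of $X$, $Y$, $X+OY$. By
\eqref{eq:L} and the maximum entropy property of the Gaussian law,
\[
x\ge \frac eL,\qquad y\ge \frac{eb}{L},\qquad s\le\sqrt{2\pi e\,(1+b^2)} .
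\]
If $b\le1/10$, then by \eqref{eq:linear},
\[
s-x\,\le\,s\log\frac sx\,\le\,\sqrt3\,Kbs\,\le\,2\sqrt3\,\pi\sqrt{1+b^2}\;L^2y\,\le\,11L^2y .
\]
If $b>1/10$, we use $L\geq 1$ and the arithmetic--geometric mean inequality
$\sqrt{2\pi e}\le e/L+\pi L/2$ to get
\[
s-x\,\le\,\frac{\pi L}{2}+\sqrt{2\pi e}\,b\,\le\,\big(5\pi+\sqrt{2\pi e}\big)Lb\,\le\,8L^2y .
\]
In both cases \eqref{eq:main} holds with $C=11L^2$. \qed

\bigskip
\noindent{\bf Remark 1.}
Theorem~\ref{thm:main} is optimal up to the value of $C$. {\it There is a universal $c>0$
with the following property. If $X$ has independent standard exponential coordinates and
$Y=bG$, then for all $n$, all $b>0$ and all volume-preserving affine maps $u_1,u_2$,}
\[
\calN\big(u_1(X)+u_2(Y)\big)^{1/2}\,\ge\,\calN(X)^{1/2}+c\,\calN(Y)^{1/2}.
\]
In particular, the deficit in \eqref{eq:deficit} is at least $c\sqrt{\calN(X)\calN(Y)}$
whenever $\calN(Y)\le c^2\calN(X)$.

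Consider one coordinate first. With $\Phi$ the normal distribution function,
$X_1+\sigma G_1$ has density $e^{\sigma^2/2-s}\,\Phi(s/\sigma-\sigma)$, whence
\[
h(X_1+\sigma G_1)=1-\frac{\sigma^2}{2}
+\sigma e^{-\sigma^2/2}\int_{\R}e^{-\sigma z}\,\Phi(z)\log\frac1{\Phi(z)}\,dz .
\]
By Fatou's lemma, $(h(X_1+\sigma G_1)-1)/\sigma$ has a positive lower limit as
$\sigma\to0$. For $\sigma$ bounded away from zero we use the Shannon--Stam bound
$e^{2h(X_1+\sigma G_1)}\ge e^2+2\pi e\sigma^2$. Together these give
$e^{h(X_1+\sigma G_1)}\ge e+c'\sigma$ for all $\sigma>0$, with some $c'>0$.

In dimension $n$, after undoing $u_1$, it suffices to consider $X+bBG$ with $|\det B|=1$.
The law of $BG$ depends only on $BB^T$, so we may take $B$ lower triangular, with positive
diagonal entries $d_i$ whose product is $1$. Apply the chain rule, and condition the
$i$-th coordinate of the sum on all $X_j,G_j$ with $j<i$. This gives
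$h(X+bBG)\ge\sum_ih(X_i+bd_iG_i)$. Since the geometric mean is superadditive,
\[
\calN(X+bBG)^{1/2}\,\ge\,\prod_{i=1}^n(e+c'bd_i)^{1/n}\,\ge\,e+c'b ,
\]
which is the claim with $c=c'/\sqrt{2\pi e}$. The same example shows that both bounds of
Theorem~\ref{thm:heat} have the optimal order as $\sigma\to0$.

\bigskip
\noindent{\bf Remark 2.}
The rotation in the proof depends on both vectors. If scalar covariance matrices are not
required, each vector can be positioned on its own, and any number of summands is allowed.
{\it Let $X,Y_1,\dots,Y_m$ be independent and log-concave. They have volume-preserving
affine images, each map depending only on the law of the vector it acts on, such that for
all real $t_1,\dots,t_m$,}
\[
\calN\Big(\widetilde X+\sum_it_i\widetilde Y_i\Big)^{1/2}
\le\calN(X)^{1/2}+11L^2\Big(\sum_it_i^2\,\calN(Y_i)\Big)^{1/2}.
\]
Indeed, normalize so that $X$ is isotropic and $\Cov(Y_i)=b_i^2I$. Let $\Sigma_i$ be given
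by Proposition~\ref{prop:add}, and put $v_i=(\det\Sigma_i)^{1/n}\le\frac32b_i^2$. Take
$\widetilde Y_i=B_iY_i$ with $B_i=\sqrt{v_i}\,\Sigma_i^{-1/2}$, so that $\det B_i=1$ and
$B_i\Sigma_iB_i^T=v_iI$. Add the summands to $Z$ one at a time, using \eqref{eq:add} and
the fact that convolution does not increase Fisher information. This gives
\eqref{eq:linear} for the whole sum, with $b^2=\sum_it_i^2b_i^2$. The covariance matrix of
the sum is at most $(1+\frac32b^2)I$. The last step of the proof goes through, because
$2\sqrt3\,\pi\sqrt{1.015}<11$ and $5\pi+\sqrt{3\pi e}<8e$.

\bigskip
\noindent{\bf Remark 3.}
With a weaker remainder, the leading constant remains one without independence, without a
rotation, and without log-concavity of $Y$. {\it Let $X$ be isotropic and log-concave. If
$\E|Y|^2\le nb^2$ and $X+Y$ has a density, then}
\[
h(X+Y)\,\le\,h(X)+\tfrac52\,n\,(Kb)^{2/3}.
\]
The argument is in the spirit of Polyanskiy and Wu \cite{PW16}. Let $e^{-U}$ be the
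density of $Z=X+\sigma G$. By the nonnegativity of relative entropy, Taylor's formula with
\eqref{eq:hess}, and the Cauchy--Schwarz inequality,
\[
h(X+Y)\le h(Z+Y)\le\E U(Z+Y)\le h(Z)+b\sqrt{nJ(Z)}+\frac{nb^2}{2\sigma^2}.
\]
Now apply Theorem~\ref{thm:heat} with $\sigma^3=b^2/K$.

\bigskip
\noindent{\bf Remark 4.}
Proposition~\ref{prop:fisher} also controls Minkowski sums. Let $A$ be a convex body whose
uniform distribution is isotropic, and let $|A|$ be its volume. With $d$ the distance to
$A$, consider $w(\sigma)=\int e^{-d^2/(2\sigma^2)}$, a rescaled Wills functional. The
function $U=d^2/(2\sigma^2)+\log w(\sigma)$ is convex, has a $\sigma^{-2}$-Lipschitz
gradient, and equals its minimum on $A$. Hence the proposition applies to a vector $S$
with density $e^{-U}$, and
\[
(\log w)'(\sigma)=\sigma^{-3}\,\E d(S)^2=\sigma J(S)\le Kn .
\]
Thus $w(\sigma)\le e^{Kn\sigma}|A|$. If $B_2^n$ is the Euclidean unit ball, we also have
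$w(\sigma)\ge e^{-nb^2/(2\sigma^2)}|A+b\sqrt n\,B_2^n|$. The choice $\sigma^3=b^2/K$ gives
\begin{equation}\label{eq:ball}
|A+b\sqrt n\,B_2^n|^{1/n}\,\le\,\exp\big(\tfrac32(Kb)^{2/3}\big)\,|A|^{1/n}.
\end{equation}
The exponent $2/3$ cannot be raised uniformly in $n$. Indeed, for $b\le1$ and
$k=\lfloor nb^{2/3}\rfloor\ge1$, one term of Steiner's formula for the cube gives
\[
\big|[0,1]^n+b\sqrt n\,B_2^n\big|\ge\binom nk|B_2^k|\,(b\sqrt n)^k
\ge\big(2b\,(n/k)^{3/2}\big)^k\ge2^k .
\]

From \eqref{eq:ball} we get a form of Milman's inequality with leading constant one.
{\it Let $0<\theta<1/2$, and let $A,A'$ be convex bodies with
$\varepsilon=(|A'|/|A|)^{1/n}\le1$. They have volume-preserving affine images such that}
\[
|\widetilde A+\widetilde A'|^{1/n}\,\le\,(1+C_\theta\,\varepsilon^\theta)\,|A|^{1/n}.
\]
We use Pisier's theorem \cite[Chapter~7]{Pis89}: for $0<p<2$ and every symmetric convex
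body there is an ellipsoid such that, for all $\tau\ge1$, each of the two sets is covered
by $\exp(c_pn/\tau^p)$ translates of the $\tau$-dilate of the other. Normalize $A$ as
above, so that $|A|^{1/n}\le\sqrt{2\pi e}$. Apply the theorem to $A'-A'$, and position
$A'$ so that the ellipsoid is a ball $b\sqrt n\,B_2^n$. The case $\tau=1$ and the
Rogers--Shephard bound $|A'-A'|\le4^n|A'|$ show that $b\le C_p\varepsilon$. Since $A'$
lies in a translate of $A'-A'$, \eqref{eq:ball} yields
\[
|A+A'|^{1/n}\le\exp\big(c_p\tau^{-p}+\tfrac32(K\tau b)^{2/3}\big)\,|A|^{1/n}.
\]
It remains to take $\tau=\varepsilon^{-2/(3p+2)}$, with $p$ determined by
$\theta=2p/(3p+2)$.

\end{document}
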